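# Regular tree languages in constant parallel time with subpolynomial work, and matching lower bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Schmidt, Schwentick and Todtenhoefer showed that every regular tree language can be maintained under relabellings and appended leaves in constant parallel time with work $O(n^\varepsilon)$. We reduce the work to $O(2^{(\log n)^\varepsilon})$ for every $\varepsilon>0$, and we also support insertions and deletions of inner nodes. We prove unconditionally that a bound of this form is necessary, even for single relabellings on a path. More generally, with $P$ processors, $(\log n)^c\le P\le n$, the optimal time per operation is $\Theta(\log\log n/\log\log P)$.

## 1. Introduction

### Previous results

Regular word and tree languages can be maintained in constant parallel time with polynomial work [10]. For words, Schmidt, Schwentick, Tantau, Vortmeier and Zeume [15] reduced the work to $O(n^\varepsilon)$, and to $O(\log n)$ for star-free languages. Tschirbs, Vortmeier and Zeume [18] considered batches of polylogarithmically many changes. For such batches, polylogarithmic work suffices exactly for the star-free languages.

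For ordered unranked trees, the main theorem of Schmidt, Schwentick and Todtenhoefer [16] gives constant time and work $O(n^\varepsilon)$ for relabelling a node and appending a last child. Queries about subtrees take constant work. They ask which other changes can be handled, and whether there are complementary lower bounds.

Later work includes a sequential $O(\log n/\log\log n)$ algorithm for relabellings [2], and constant-time algorithms with work $O(n^\varepsilon)$ for other string problems [1]. To my knowledge, $O(n^\varepsilon)$ has remained the best constant-time work bound, even for regular word languages under single substitutions. I know of no earlier superpolylogarithmic lower bound for single changes.

### New results

Fix a regular language $L$ of ordered, unranked, labelled trees. Nodes are addressed by identifiers, as in [16]. Starting from a one-node tree, we support the following *updates*:

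- relabel a node;
- insert a leaf as the first or last child of a node, or immediately to the left or right of a non-root node;
- insert a node that becomes the parent of a run of consecutive siblings, specified by its first and last member;
- delete a non-root node, whose children take its place.

A *query* asks whether the subtree at a given node belongs to $L$. All algorithms are deterministic and run on a common CRCW PRAM. All bounds are worst-case, and logarithms are binary.

**Theorem 1.** Let $L$ be regular, let $\varepsilon>0$, and let $n$ be the current number of nodes. Each of the following can be achieved.

- **(a)** All operations take constant time and work $O(2^{(\log n)^\varepsilon})$.
- **(b)** All operations take constant time. Updates take work $O(n^\varepsilon)$, and queries take constant work.
- **(c)** All operations take time $O(\log\log n/\log\log\log n)$ and work $(\log n)^{O(1)}$.

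In each case, membership of the whole tree can be read from one memory cell.

Part (a) lowers the work to $n^{o(1)}$. Part (b) keeps the bounds of [16] for the larger set of updates. All three parts come from one trade-off.

**Theorem 2.** Let $1\le h\le\log n$ and $d\ge2$ be integers. For trees with at most $n$ nodes, all operations can be performed in time $O(d)$, with update and query work
$$W_u(n)=n^{O(1/h)}(\log n)^{O(1)}2^{O((\log n)^{1/d})},\qquad W_q=h^{O(1)}2^{O(h^{1/d})}.$$
The implied constants depend only on $L$.

For the lower bound, let $L_\oplus$ consist of the $\{0,1\}$-labelled trees with an odd number of ones.

**Theorem 3.** Consider a deterministic data structure for $L_\oplus$ that supports relabellings and queries on a path with $n$ nodes, where $n$ is a power of two. Suppose that cells and addresses have $b$ bits, a relabelling accesses at most $U$ cells, and a query takes at most $t$ steps on $P$ processors of a priority CRCW PRAM. Put $\kappa=\log n/\log(2bU)$. Then, for an absolute constant $\gamma>0$,
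$$\log(4P)\ge\gamma\,\kappa^{1/(2t+1)}.$$
If queries use no concurrent writes, then $t=\Omega(\log\kappa)$.

**Corollary 4.** Assume words of $O(\log n)$ bits.

- **(i)** For each regular $L$ there is a constant $c$ such that, for $(\log n)^c\le P\le n$, all operations can be performed with $P$ processors in time $O(\log\log n/\log\log P)$. For $L_\oplus$ this time is optimal up to a constant factor.
- **(ii)** For $L_\oplus$, constant time $t$ per operation requires work $2^{(\log n)^{\Omega(1/t)}}$.

For another fixed regular language, both lower bounds hold even if only the root may be queried.

Theorem 3 also shows that update work $n^{\Omega(1)}$ is unavoidable if queries must take constant work, or constant time without concurrent writes. The first of these consequences already follows from [9]. In particular, parts (a) and (b) of Theorem 1 cannot be combined.

Finally, we obtain a dichotomy for words under single changes. In the range membership problem of [15], each of $n$ cells holds a letter or is empty. An update changes one cell. A query asks whether the word in a given range belongs to $L$.

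**Theorem 5.** Let $L$ be a regular word language. For every $\varepsilon>0$, range membership can be maintained in constant time with work $O(2^{(\log n)^\varepsilon})$, after linear preprocessing. If $L$ is not star-free, every deterministic constant-time algorithm needs work $\Omega(2^{(\log n)^\delta})$, for some $\delta>0$ depending on $L$ and the running time.

Together with [15], this shows that polylogarithmic work suffices if and only if $L$ is star-free.

### Approach

We store the bracket encoding of the tree in an array with gaps, and keep constant-size records for certain intervals and pairs of intervals. A change affects few records. Each of these can be recomputed directly from polylogarithmically many unaffected records, so nothing has to be propagated level by level. The recomputation is an $\mathrm{NC}^1$ problem of polylogarithmic size, which is small enough for constant time and subpolynomial work.

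For the lower bound, we find inside any data structure a cube of memory states on which each cell depends on at most one coordinate, while one fixed query computes the parity of all coordinates.

## 2. Preliminaries

**Model.** In a common CRCW PRAM, processors writing to the same cell must write the same value. In a priority PRAM, the writer with the smallest index succeeds. Work is the number of processors times the time. Words have $O(\log n)$ bits, for the largest size $n$ reached, and support the usual arithmetic, shift and bitwise operations. Memory is initially zero. Our algorithms use a polynomial address space, which we do not try to minimise.

Short lists are stored in arrays that may contain empty slots and repetitions. Given such an array of $r$ numbers, $r^3$ processors can in constant time remove repetitions and find each number's successor in sorted order.

Uniform $\mathrm{NC}^1$ means here fan-in-two circuits of polynomial size and logarithmic depth, constructible in polynomial time. The algorithms use two known results.

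**Fact A** (Dymond [8], building on Buss [4]). Every input-driven, or visibly pushdown, language is in uniform $\mathrm{NC}^1$.

**Fact B** (Willard [19]; see also [7]). A deterministic sequential algorithm maintains a list of at most $R$ elements under insertions next to given elements, with strictly increasing integer labels in $[0,O(R))$. Each insertion takes worst-case time $(\log R)^{O(1)}$, including all label changes. Initialisation takes time $R(\log R)^{O(1)}$.

We also use standard depth reduction by table look-up (cf. [5]).

**Lemma 6.** Let $\lambda\ge2$. A uniform $\mathrm{NC}^1$ function on $s$ bits can be evaluated in time $O(1+\log s/\log\lambda)$ with work $s^{O(1)}2^{O(\lambda)}$, after sequential preprocessing in time $s^{O(1)}2^{O(\lambda)}$.

*Proof.* Layer the circuit and cut it into slabs of depth $\lfloor\log\lambda\rfloor$. Each output of a slab depends on at most $\lambda$ inputs of that slab. Precompute these inputs and the truth table. To evaluate the output, give each table row a flag and let one processor per input clear the flag on a mismatch. The unique remaining row writes the result. Each slab takes constant time. ∎

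**Values of bracket words.** Let $H$ be a finite monoid. A *type* is an arbitrary map $f:H\to H$. We use a finite alphabet consisting of the constants $g\in H$, an opening bracket $\langle_f$ for each type, and a closing bracket $\rangle$. Balanced words have values in $H$. The empty word has value $1$, and
$$\operatorname{val}(g)=g,\qquad \operatorname{val}(uv)=\operatorname{val}(u)\operatorname{val}(v),\qquad \operatorname{val}(\langle_f\,u\,\rangle)=f(\operatorname{val}(u)).$$
Replacing a balanced factor by another of the same value preserves the value of the word.

An input-driven automaton computes this value. Its state is the current product. On $\langle_f$ it pushes the state together with $f$, and enters state $1$. On $\rangle$ in state $g'$ it pops $(g,f)$ and enters $g\,f(g')$. By Fact A, $\operatorname{val}$ is in uniform $\mathrm{NC}^1$.

**Encoding trees.** As in [16], $L$ is given by a bottom-up automaton. A DFA with state set $Q$, initial state $q_0$ and transition function $\eta$ reads the states of a node's children. If it reaches $q$ and the node has label $\sigma$, the node gets state $\delta(q,\sigma)$.

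Let $H=Q^Q$, with composition from left to right, and put
$$f_\sigma(g)=\bigl(q\mapsto\eta(q,\delta(g(q_0),\sigma))\bigr).$$
Encode a node labelled $\sigma$ by $\langle_{f_\sigma}$, followed by the encodings of its children, followed by $\rangle$. By induction, the value of a forest is the transformation of $Q$ induced by the states of its roots. Hence the state of a node is $\delta(g(q_0),\sigma)$, where $g$ is the value of the word strictly between its brackets.

Each update inserts, deletes or retypes one pair of brackets, and leaves all other pairs matched as before.

## 3. Brackets in a fixed array

A *configuration* on $[0,M)$ is a set of typed pairs $(x,y)$, $x<y$, with all endpoints distinct and no crossing $x<x'<y<y'$. The endpoints of a pair are *mates*. Each endpoint's cell stores the type and the position of its mate. All other cells are blank and stand for the constant $1$.

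A configuration thus spells a balanced word $w$. We write $w[I]$ for its factor on an interval $I$.

### 3.1 Records

A bracket in $I$ is *external to $I$* if its mate lies outside $I$. Cut $I$ immediately before each external bracket. The initial piece, which may be empty, is the *head* of $I$. The other pieces are its *atoms*.

A pair contained in $I$ cannot enclose an external bracket. So the head is balanced, and every atom is one external bracket followed by a balanced word.

Let $I$ lie to the left of a disjoint interval $J$. A pair *links* them if it has one endpoint in each. Suppose there are $k\ge1$ linking pairs $(x_i,y_i)$. They are nested:
$$x_1<\dots<x_k<y_k<\dots<y_1.$$
A bracket in $(x_1,x_k)\cup(y_k,y_1)$ lies inside the first pair and outside the last, and so does its mate. It is therefore internal to $I$, internal to $J$, or linking. Consequently the atoms of $I$ starting at $x_1,\dots,x_k$ are consecutive, and so are the atoms of $J$ starting at $y_k,\dots,y_1$.

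Call these two unions of atoms the *arms* $A(I,J)\subseteq I$ and $A(J,I)\subseteq J$. The word between the arms is balanced, because it is the interior of $(x_k,y_k)$ with a balanced prefix removed. Define the type
$$F_{I,J}(g)=\operatorname{val}\bigl(w[A(I,J)]\;g\;w[A(J,I)]\bigr).$$

We use two kinds of records, each occupying $O(1)$ words.

- $R(I)$ contains the endpoints and the value of the head of $I$.
- $R(I,J)$ says "unlinked" if there is no linking pair. Otherwise it contains the endpoints of both arms, the last linking bracket in each arm, and $F_{I,J}$.

We treat $\{I,J\}$ as unordered. The records depend only on the cells in $I$ and in $I\cup J$, respectively. Information about pairs of intervals is also used for context-free languages in [10, 16].

**Lemma 7.** Let a partition of $[0,M)$ into intervals be given in an array of $r$ slots, in any order, together with the records of all parts and all pairs of parts. Let $X$ be an interval that is a union of parts. Each of the following can be computed in time $O(1+\log r/\log\lambda)$ and work $r^{O(1)}2^{O(\lambda)}$, after the preprocessing of Lemma 6:

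1. $R(X)$;
2. $R(X,Y)$, for an interval $Y$ that is disjoint from $X$ and is a union of parts;
3. the last external bracket of $X$ strictly before $z$, if any, where $z\in X$ is the first position of a part.

*Proof.* The nonempty heads of parts and the arms between parts partition $[0,M)$. Call these $O(r^2)$ intervals *segments*. An arm $A(I,J)$ is an *exit* of $X$ if $I\subseteq X$ and $J\not\subseteq X$. It is an *exit to $Y$* if moreover $J\subseteq Y$.

The external brackets of $X$ are exactly the linking brackets of its exits, and every exit begins with such a bracket. This gives the following descriptions.

- The head of $X$ consists of its segments before its first exit, or of all its segments if there is no exit.
- $X$ and $Y$ are linked exactly if $X$ has an exit to $Y$. Then $A(X,Y)$ begins with the first exit to $Y$. It ends just before the first exit that follows the last exit to $Y$, or at the end of $X$ if there is none. Its last linking bracket is that of the last exit to $Y$. The arm $A(Y,X)$ is described in the same way.
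- The bracket in item 3 is the last linking bracket of the last exit before $z$.

It remains to determine the values. Form a short word with one letter per segment. Replace each head by its value. Replace the two arms of linked parts $I<J$ by $\langle_{F_{I,J}}$ and $\rangle$. Arms do not cross, since linking pairs do not cross. So the short word is balanced, and the letters of partner arms match.

Assume $X$ lies to the left of $Y$. We need the values of the head of $X$ and of the words $w[A(X,Y)]\,g\,w[A(Y,X)]$ for $g\in H$. Apart from $g$, each of these words consists of whole segments. Each is closed under taking mates, so with any arm it contains the partner arm.

Replacing a head by its value preserves the value of such a word. Replacing a pair of arms does too, since for every balanced $u$,
$$\operatorname{val}\bigl(w[A(I,J)]\,u\,w[A(J,I)]\bigr)=F_{I,J}(\operatorname{val}(u))=\operatorname{val}(\langle_{F_{I,J}}\,u\,\rangle).$$
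Carrying out the replacements from the inside out shows that all required values can be computed on the corresponding letters of the short word.

For the implementation, allocate $O(r^2)$ slots for segments. In constant time compute all comparisons between their left endpoints. For each slot also compute its letter and flags saying whether it is used, lies in $X$, lies in $Y$, lies before $z$, is an exit, or is an exit to the other interval.

From these $r^{O(1)}$ bits, a uniform $\mathrm{NC}^1$ circuit sorts the slots by counting predecessors and selects the segments described above. It replaces unselected letters by $1$, inserts $g$ where needed, and computes the constantly many values. Evaluate this circuit by Lemma 6. Finally, copy the required positions from the selected segments in constant time. ∎

### 3.2 Canonical intervals

Let $M=B^h$, where $B\ge2$ is a power of two. We use the interval hierarchy of [15]. An interval is *canonical* if, for some $0\le j<h$, its endpoints are multiples of $B^j$ and it lies within an aligned block of length $B^{j+1}$. Intervals are half-open here. Each position lies in at most $hB^2$ canonical intervals, which can be listed in constant time.

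Every interval $[x,y)$ is a disjoint union of at most $2h$ canonical intervals. To see this, put $x_j=B^j\lceil x/B^j\rceil$ and $y_j=B^j\lfloor y/B^j\rfloor$. Let $e<h$ be largest with $x_e\le y_e$. Take $[x_e,y_e)$, and for $j<e$ take $[x_j,x_{j+1})$ and $[y_{j+1},y_j)$, omitting empty intervals. This takes constant time with $O(h)$ processors.

Thus, given $k$ cut points, we can in constant time and work $(kh)^{O(1)}$ partition $[0,M)$ into $O(kh)$ canonical intervals that respect the cuts.

The data structure stores the array, $R(I)$ for every canonical $I$, and $R(I,J)$ for all disjoint canonical $I,J$. Records are addressed by the endpoints of their intervals. A zero entry denotes the record for an entirely blank array, so the table needs no initialisation.

### 3.3 Changing the configuration

A *batch* removes at most $\mu$ pairs and adds at most $\mu$ pairs, so that the result is a configuration. Let $D$ be the set of endpoints of the removed and added pairs. No retained pair has an endpoint in $D$.

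A changed interval may be linked with very many other intervals. The next lemma shows that only a few of those records change.

**Lemma 8.** If a batch changes $R(X,Y)$, then one of the following holds, possibly after exchanging $X$ and $Y$.

- **(i)** A removed or added pair links $X$ and $Y$.
- **(ii)** For some $z\in D\cap X$, the last external bracket of $X$ strictly before $z$ has its mate in $Y$. Both notions refer to the old configuration.

*Proof.* Suppose neither holds. Then the same pairs link $X$ and $Y$ before and after the batch, and their endpoints avoid $D$.

Let $x\in X$ be a linking bracket and let $[x,e)$ be its old atom. If $z\in D\cap X$ satisfied $x<z\le e$, then $x$ would be the last external bracket before $z$, giving (ii). So all cells of the atom are unchanged, and so is cell $e$ if it belongs to $X$. The new atom at $x$ is therefore the same interval, with the same contents.

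The same argument applies in $Y$. Thus both arms and their contents are unchanged, and so is the record. ∎

**Proposition 9.** Let $1\le h\le\log N$, $d\ge2$, $B=N^{O(1/h)}$ and $\mu=(\log N)^{O(1)}$. After $O(N)$ sequential preprocessing, an initially empty configuration on $[0,B^h)$ can be maintained so that:

- a batch takes time $O(d)$ and work $W_u(N)$;
- the value of a given balanced interval is found in time $O(d)$ and work $W_q$.

*Proof.* For a query on $X$, cut at the endpoints of $X$. This gives a partition into $O(h)$ canonical intervals. Read their records and apply Lemma 7 with $\lambda=\max(2,h^{1/d})$. Since $X$ is balanced, it equals its head. The time is $O(d)$ and the work is $W_q$.

For a batch, use $\lambda=\max(2,(\log N)^{1/d})$ and perform three stages.

*Stage 1: list the records that may change.* List $R(X)$ for every canonical $X$ meeting $D$. List also all pairs of disjoint canonical intervals that satisfy condition (i) or (ii) of Lemma 8.

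For (i), list the canonical intervals containing the two endpoints of each changed pair. For (ii), treat all $z\in D$ and all canonical $X\ni z$ in parallel. Cut at $z$ and at the endpoints of $X$, and apply Lemma 7(3) to the old records. Read the mate of the resulting bracket, and list the canonical intervals that contain it and are disjoint from $X$. Altogether the list has $O(\mu h^2B^4)$ slots.

*Stage 2: recompute each listed record independently.* Cut at the endpoints of its one or two intervals, and at $z$ and $z+1$ for every $z\in D$. The resulting partition has $O(\mu h)$ parts. Each part is either a singleton from $D$ or a canonical interval avoiding $D$, which we call *clean*.

The new records of this partition are available in constant time:

- Records involving only clean parts are unchanged and can be read from the table.
- A singleton from $D$ is not linked to a clean part, since any new bracket in $D$ has its mate in $D$.
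- Records involving only singletons from $D$ can be read off the batch.

Now apply Lemma 7.

*Stage 3: write the new cells and records.* If a record was listed several times, all its writers write the same value.

All calls to Lemma 7 have $r=(\log N)^{O(1)}$, so they take time $O(d)$. Within each stage they run in parallel. The total work is
$$B^{O(1)}(\log N)^{O(1)}2^{O((\log N)^{1/d})}=W_u(N).$$
Since $d\ge2$, preprocessing takes time $(\log N)^{O(1)}2^{O(\sqrt{\log N})}=O(N)$. ∎

## 4. From arrays to trees

### 4.1 Making room in constant time

The algorithm of Fact B is too slow to call at every insertion. We run it in the background on buckets of items, using the rule of splitting a largest bucket from [7, 11].

**Lemma 10.** After $O(N)$ sequential preprocessing, a list that starts with two items can be maintained under $2N$ insertions next to given items, with strictly increasing positions in $[0,M_0)$, where $M_0=N(\log N)^{O(1)}$. Each insertion takes constant time and polylogarithmic work. It outputs an array of polylogarithmic length listing all moved items with their old and new positions.

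*Proof.* Choose $K=(\log N)^{O(1)}$ large enough that Fact B, with capacity $2+\lceil2N/K\rceil$, needs $O(N)$ initialisation time and at most $K$ steps per insertion.

Divide the list into consecutive *buckets*. Initially there is one. Each bucket is stored in an array of capacity $C$, to be fixed below, and each item knows its bucket and offset. Buckets have increasing *published labels* in $[0,O(N))$. The position of an item is $C$ times its bucket's published label, plus its offset. An insertion shifts the later items of its bucket by one, in parallel.

Group insertions into rounds of $K$. At the start of a round, choose a largest bucket $\beta$. During the round, one processor runs the algorithm of Fact B to insert a new bucket $\beta'$ after $\beta$. It performs one step per item insertion, works on a private copy of the labels, and logs the changed labels. At the end of the round, move the upper half of $\beta$ into $\beta'$ and publish the $O(K)$ new labels simultaneously.

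To bound bucket sizes, let
$$\Phi=\sum_{\alpha}2^{|\alpha|/(2K)},$$
where the sum ranges over all buckets. Suppose the largest size at the start of a round is $s$, and put $y=2^{s/(2K)}$. Since $2^x-1\le x$ on $[0,1]$, the $K$ insertions increase $\Phi$ by at most $y/2$. The split removes a term of size at least $y$. It adds two terms, each at most $2^{(s+K+1)/(4K)}\le\sqrt{2y}$. The net increase is at most
$$2\sqrt{2y}-y/2\le4.$$
Initially $\Phi\le2$, so $\Phi\le16N$ at all round boundaries. Hence no bucket ever has more than $2K\log(16N)+K$ items. Let $C$ be the next power of two above this number.

To find a largest bucket, keep a doubly linked list of buckets for each size up to $C$. An insertion changes $O(1)$ sizes, and $C^2$ processors find the last nonempty list in constant time. Finally, an insertion moves only $O(KC)$ items, and they lie in known buckets. ∎

### 4.2 Instances of bounded capacity

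We first support any sequence of operations that creates at most $N$ nodes. Call the resulting structure an *instance of capacity $N$*. Given $h\le\log N$, set
$$B=2^{\lceil(\log M_0)/h\rceil}.$$
Then $B=N^{O(1/h)}$ and $M_0\le B^h=N^{O(1)}$.

Each node owns two items in the list of Lemma 10, one for each bracket. Their positions define a configuration, which we maintain by Proposition 9.

- A relabelling replaces one pair by a pair of the new type.
- A deletion removes one pair. Its items remain in the list as blanks.
- An insertion creates two blank items next to known items. For example, a new parent of siblings $u,\dots,v$ gets one item just before the opening bracket of $u$, and one just after the closing bracket of $v$. After each item insertion, one batch removes all pairs with a moved endpoint and adds them at their new positions. The result is a configuration because the order of items is preserved. A final batch adds the new pair.
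- A query evaluates the interval between the node's brackets.

After each update, we query the root and store the answer. An instance therefore needs $O(N)$ preprocessing, time $O(d)$ per operation, and work $W_u(N)$ for updates and $W_q$ for queries.

### 4.3 Proof of Theorems 1 and 2

We remove the capacity restriction and the preprocessing by global rebuilding [14]. Divide the updates into phases. A phase that starts with $n_0$ nodes consists of $\lceil n_0/2\rceil$ updates. Tree sizes in neighbouring phases differ by at most a constant factor.

During a phase, an *active* instance serves all operations, and each update is also appended to a queue. We keep a separate doubly linked list of the brackets of the tree as it was at the start of the phase. In the background we do the following, in order.

1. Erase the previously active instance. For this purpose, the addresses written during its preprocessing and updates have been logged. They are cleared at the rate at which they were written.
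2. Preprocess a new instance of capacity $N=\max(4n_0,N_0)$, for a suitable constant $N_0$.
3. Scan the linked list with a stack, and insert its nodes into the new instance in preorder.
4. Apply the queued updates to the new instance and to the linked list.

Each instance, and the linked list, has its own table indexed by node identifiers.

These steps consist of $O(n_0)$ tasks, each within the time and work bounds of an update. Perform a sufficiently large constant number of tasks per update. Then the background process catches up during the phase and stays caught up. At the end of the phase, the new instance becomes active.

The next phase starts with $n_1\le2n_0$ nodes. So the new instance creates at most $n_0+\lceil n_0/2\rceil+\lceil n_1/2\rceil\le N$ nodes during its life. Three interleaved memory regions suffice for the instances. The first instance has constant capacity and is built in constant time.

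Every instance in use has capacity proportional to the current tree size. Using the parameters $\min(h,\lfloor\log N\rfloor)$ and $d$ proves Theorem 2. For Theorem 1, assume $\varepsilon\le1$ and choose the parameters of each instance as follows.

- **(a)** Take $h=\lfloor\log N\rfloor$ and $d=\lceil2/\varepsilon\rceil$. The work is $2^{O((\log N)^{\varepsilon/2})}=O(2^{(\log n)^\varepsilon})$.
- **(b)** Take $h$ to be a sufficiently large constant and $d=2$.
- **(c)** Take $h=\lfloor\log N\rfloor$ and $d=\lceil\log\log N/\log\log\log N\rceil$. Then $(\log N)^{1/d}\le\log\log N$. ∎

## 5. Lower bounds

In this section, processors have unlimited local computing power. In each step a processor reads one cell, computes, and may write one cell. All information kept between operations resides in memory, and preprocessing is unrestricted. Queries may write to memory. A query ends with its answer known to the first processor.

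We use the following static lower bounds.

**Fact C** (Beame and Håstad [3]). There is an absolute constant $c_0>0$ such that any priority CRCW PRAM computing the parity of $k$ bits in $T$ steps with $P$ processors satisfies $\log(4P)\ge c_0k^{1/T}$. This holds with unlimited memory, word size and local computation.

**Fact D** (Cook, Dwork and Reischuk [6]). Without concurrent writes, parity of $k$ bits needs $\Omega(\log k)$ steps, regardless of the number of processors.

**Fact E** (Smolensky [17]). For a fixed prime $p$ and fixed depth $\Delta$, unbounded fan-in AND/OR/NOT circuits testing whether a sum of $k$ bits is divisible by $p$ need size $2^{k^{\Omega(1/\Delta)}}$.

### 5.1 A cube of memory states

Fix $m\ge2$. The *prefix sum problem modulo $m$* maintains a vector in $\mathbb Z_m^n$, initially zero. An update adds a given residue to one entry. Query $q$ returns the sum of the first $q$ entries.

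**Lemma 11.** Let $n$ be a power of two. Consider a deterministic structure for this problem with $b$-bit cells and addresses, whose updates access at most $U$ cells. There are an integer
$$k\ge\frac14\left\lfloor\frac{\log n}{\log(256bU)}\right\rfloor,$$
a query $q$, a residue $a$, and reachable memory states $S_x$ for $x\in\{0,1\}^k$, such that:

1. the content of each cell in $S_x$ depends on at most one coordinate of $x$;
2. the correct answer to $q$ in $S_x$ is $a+x_1+\dots+x_k \pmod m$.

*Proof.* We use epochs of geometrically decreasing length, as in Fredman and Saks [9]. Let $\rho$ be the power of two with $128bU<\rho\le256bU$, and let $E=\lfloor\log n/\log\rho\rfloor$. For $1\le i\le E$, put $\ell_i=\rho^i$ and $\Lambda_i=\ell_1+\dots+\ell_i$. Put $\Lambda_0=0$. Note that $\Lambda_i\le2\rho^i$.

Choose a code $\mathcal C_i\subseteq\{0,1\}^{\ell_i}$ with minimum distance at least $\ell_i/4$ and size at least $2^{\ell_i/8}$. A greedy choice works, because by Hoeffding's inequality a ball of radius $\ell_i/4$ contains at most an $e^{-\ell_i/8}$ fraction of all words.

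A codeword $c\in\mathcal C_i$ defines a sequence of $\ell_i$ updates. Divide the vector into $\ell_i$ equal blocks, and add $c_j-c_{j-1}$ to the first entry of block $j$, where $c_0=0$. This increases the answer to each query $q$ in block $j$ by $c_j$. Denote that increase by $c(q)$.

**Claim.** For every $0\le i\le E$ and every reachable state $S$, there are pairs of distinct codewords $c_j^0,c_j^1\in\mathcal C_j$, for $1\le j\le i$, and a set $Z$ of at most $2U\Lambda_i$ cells, with the following properties. For $x\in\{0,1\}^i$, execute the codewords $c_i^{x_i},\dots,c_1^{x_1}$ from $S$, in this order. Then:

- all these executions access only cells in $Z$;
- the final content of each cell depends on at most one coordinate of $x$.

The case $i=0$ is trivial. Assume the claim for $i<E$, and fix $S$. For each $c\in\mathcal C_{i+1}$, let $Sc$ be the state obtained by executing $c$ from $S$, and apply the claim to $Sc$. The *certificate* of $c$ consists of the resulting pairs of codewords, the set $Z$, and the contents of $Z$ in $Sc$. The number of possible certificates is at most
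$$2^{2\Lambda_i}(2^{2b}+1)^{2U\Lambda_i}\le2^{8bU\Lambda_i}\le2^{16bU\rho^i}<2^{\rho^{i+1}/8}\le|\mathcal C_{i+1}|.$$
So two distinct codewords $c_{i+1}^0,c_{i+1}^1$ have the same certificate. Use the pairs in that certificate for epochs $i,\dots,1$.

The states $Sc_{i+1}^0$ and $Sc_{i+1}^1$ agree on $Z$, and the later epochs access only $Z$. By determinism, for each choice of $x_i,\dots,x_1$ the later epochs behave identically from both states. Thus the final content of a cell in $Z$ is independent of $x_{i+1}$, and by induction depends on at most one other coordinate. The final content of a cell outside $Z$ depends only on $x_{i+1}$.

Finally, add to $Z$ the at most $2U\ell_{i+1}$ cells accessed when executing $c_{i+1}^0$ or $c_{i+1}^1$ from $S$. This proves the claim.

Apply the claim with $i=E$ to the initial state. For each $j$, at least a quarter of all queries $q$ satisfy $c_j^0(q)\ne c_j^1(q)$. By averaging, some $q$ satisfies this for $k\ge E/4$ indices $j$. Fix all other coordinates to zero. For each remaining $j$, name the two codewords so that $c_j^0(q)=0$ and $c_j^1(q)=1$. The resulting states have both required properties. ∎

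### 5.2 Proof of Theorem 3

Number the nodes of the path from the leaf upwards. A subtree query for $L_\oplus$ is then a prefix sum modulo $2$. Additions are implemented by relabellings, after storing each current label in an extra cell. This changes $b$ and $U$ by additive constants.

Both assertions are trivial when $\kappa$ is bounded by a constant, provided $\gamma$ is small enough. Otherwise Lemma 11 gives a cube of dimension $k=\Omega(\kappa)$.

We construct a static $P$-processor PRAM that, on input $x\in\{0,1\}^k$, simulates query $q$ on $S_x$. It keeps the cells written by the query in a separate memory area. To simulate a read, a processor first looks in that area. If the cell has not been written, the processor reads the single input bit on which the cell depends and computes its content locally.

Each simulated step takes two steps. One further step writes the answer minus $a$, which is the parity of $x$. Fact C gives
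$$\log(4P)\ge c_0k^{1/(2t+1)}\ge\gamma\,\kappa^{1/(2t+1)}.$$
The simulation introduces no concurrent writes, so Fact D gives the second assertion. ∎

### 5.3 Proof of Corollary 4

For the upper bound, apply Theorem 2 with $h=\lfloor\log n\rfloor$ and $d=\lceil2\log\log n/\log\log P\rceil$. The work, and hence the number of processors, is $(\log n)^{O(1)}2^{O(\sqrt{\log P})}$. This is at most $P$ for sufficiently large $c$ and $n$.

For the lower bounds, we may assume $t\le\log\log n$ and $P\le2^{\sqrt{\log n}}$, since otherwise there is nothing to prove. Round $n$ down to a power of two. An update accesses $U\le2Pt$ cells, so $\kappa=\Omega(\sqrt{\log n})$. Theorem 3 yields
$$\log(4P)=\Omega\bigl((\log n)^{1/(4t+2)}\bigr).$$
This is (ii). Taking logarithms gives the lower bound in (i).

For root queries, let each label carry an additional mark bit. Consider the regular language of trees having a marked node whose subtree contains an odd number of ones. A subtree query for $L_\oplus$ is simulated by marking the node, querying the root, and unmarking the node. This takes $O(t)$ steps, so the same bounds follow. ∎

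### 5.4 Proof of Theorem 5

**Upper bound.** Let $H$ be the transition monoid of a DFA for $L$. Represent a letter in cell $i$ by the pair $(2i,2i+1)$, whose type is the constant map to that letter's image in $H$. Ranges become balanced intervals. Apply Proposition 9 with the parameters of Theorem 1(a).

**Reduction from prefix sums.** Suppose $L$ is not star-free. Then its minimal DFA is not counter-free [13]: some word $v$ cyclically permutes distinct states $p_0,\dots,p_{m-1}$, where $m\ge2$. Choose a word $u$ leading to $p_0$, and a finite set of suffixes that distinguishes these states.

Store $u$, followed by one constant-length slot for each entry of a vector over $\mathbb Z_m$. An entry $e$ is represented by $v^e$, padded with empty cells. After each slot leave an empty gap long enough for any of the suffixes.

To obtain a prefix sum, write each suffix in turn into the appropriate gap, query the range from the first cell to the end of that gap, and erase the suffix. The answers identify the state, and hence the sum. Each prefix sum operation thus takes $O(1)$ operations on an array of linear size.

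Suppose range membership takes constant time and work $W$. We may assume $W\le2^{\sqrt{\log n}}$. Lemma 11 gives a cube of dimension $k=\Omega(\sqrt{\log n})$. On this cube, a constant-time query with $P\le W$ processors computes $a+\sum_i x_i$ modulo $m$.

**Conversion to a circuit.** We use the usual enumeration of processor histories (cf. [12]). A history is the sequence of values that a processor has read. It determines the processor's writes so far and the next address it reads.

Let $s_\tau$ be the maximum, over processors, of the number of histories that occur after $\tau$ steps as $x$ ranges over the cube. At that time a given cell has at most $2+\tau Ps_\tau$ possible contents. Hence
$$s_0=1,\qquad s_{\tau+1}\le s_\tau(2+\tau Ps_\tau).$$
For constant running time, there are $(2P)^{O(1)}$ histories altogether.

Introduce a gate for each processor, time and possible history, which is true when that history occurs. A cell holds a value $z$ at a given time exactly in one of two cases:

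- an occurring history has written $z$ to it, and no occurring history has written to it later, or simultaneously with higher priority;
- no occurring history has written to it, and its initial content is $z$.

By Lemma 11, the condition on the initial content is a literal or a constant. So each history gate has a constant-depth definition of size $(2P)^{O(1)}$ in terms of earlier gates and the input.

We obtain a constant-depth circuit of size $(2W)^{O(1)}$ that determines $\sum_i x_i$ modulo $m$, and therefore modulo a prime divisor of $m$. By Fact E, $W\ge2^{(\log n)^\delta}$ for some $\delta>0$ and all large $n$. ∎

## References

1. D. Albert. Longest common extension of a dynamic string in parallel constant time. arXiv:2604.12696, 2026.
2. A. Amarilli, C. Barloy, L. Jachiet, C. Paperman. Dynamic membership for regular tree languages. arXiv:2504.17536, 2025.
3. P. Beame, J. Håstad. Optimal bounds for decision problems on the CRCW PRAM. *J. ACM* 36(3), 1989.
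4. S. Buss. The Boolean formula value problem is in ALOGTIME. STOC 1987.
5. A. Chandra, L. Stockmeyer, U. Vishkin. Constant depth reducibility. *SIAM J. Comput.* 13, 1984.
6. S. Cook, C. Dwork, R. Reischuk. Upper and lower time bounds for parallel random access machines without simultaneous writes. *SIAM J. Comput.* 15, 1986.
7. P. Dietz, D. Sleator. Two algorithms for maintaining order in a list. STOC 1987.
8. P. Dymond. Input-driven languages are in log n depth. *Inform. Process. Lett.* 26, 1988.
9. M. Fredman, M. Saks. The cell probe complexity of dynamic data structures. STOC 1989.
10. W. Gelade, M. Marquardt, T. Schwentick. The dynamic complexity of formal languages. *ACM Trans. Comput. Log.* 13, 2012.
11. C. Levcopoulos, M. Overmars. A balanced search tree with O(1) worst-case update time. *Acta Inform.* 26, 1988.
12. M. Li, Y. Yesha. New lower bounds for parallel computation. *J. ACM* 36, 1989.
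13. R. McNaughton, S. Papert. *Counter-Free Automata*. MIT Press, 1971.
14. M. Overmars. *The Design of Dynamic Data Structures*. LNCS 156, 1983.
15. J. Schmidt, T. Schwentick, T. Tantau, N. Vortmeier, T. Zeume. Work-sensitive dynamic complexity of formal languages. FoSSaCS 2021; arXiv:2101.08735.
16. J. Schmidt, T. Schwentick, J. Todtenhoefer. On the work of dynamic constant-time parallel algorithms for regular tree languages and context-free languages. MFCS 2023; arXiv:2307.10131.
17. R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. STOC 1987.
18. F. Tschirbs, N. Vortmeier, T. Zeume. Dynamic complexity of regular languages: big changes, small work. CSL 2023.
19. D. Willard. A density control algorithm for doing insertions and deletions in a sequentially ordered file in a good worst-case time. *Inform. and Comput.* 97, 1992.
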